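\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thetable}{\Alph{table}}
\renewcommand{\arraystretch}{1.2}

\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\vir}{\chi_{\mathrm{vir}}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\fund}{\operatorname{fund}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\USp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}

\title[Roots, Milnor fibers and the Euler characteristic]
{Roots, Milnor fibers and the Euler characteristic of elliptic
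Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grassi and Morrison expressed the Euler characteristic of an elliptic
Calabi--Yau threefold through the matter representation of its gauge group.
We give a short proof of their theorem, for every Kodaira type and every
monodromy. No resolution is constructed, and the residual discriminant curve
is not used. We compare the resolution with the Milnor fibers of the
Weierstrass equation and obtain one formula, valid for all groups, in terms
of numbers of roots. Its ingredients are read from the leading terms of the
equation.
\end{abstract}

\maketitle

A rational double point can be resolved or smoothed, and Brieskorn \cite{Br}
showed that the two results are diffeomorphic. This is why a resolved
Weierstrass surface has the Euler characteristic of a smooth one. For
threefolds the two numbers differ. If $X\to B$ is an elliptic Calabi--Yau
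threefold, half of the difference is the invariant
\[
\R=\tfrac12\chi(X)+30K_B^2
\]
of Grassi and Morrison \cite{GM}. Their Main Theorem, predicted by anomaly
cancellation, writes $\R$ in terms of dimensions of representations of the
gauge group.

The proof in \cite{GM} adds up the Euler characteristics of the singular
fibers. For each group it requires the singularities of the residual
discriminant, the number of its cusps, the special fibers of a resolution, and
suitable substitutions for intersection numbers on $B$. The theory is extended
in \cite{GM2}, and in \cite{AGW,GW}, where Milnor numbers account for isolated
terminal singularities. Fullwood and van Hoeij \cite{FvH} and Esole, Jefferson
and Kang \cite{EJK} avoid the discriminant by pushing Chern classes forward.
Their method works in higher dimension too, but it needs a sequence of blowups
for each group, and \cite{EJK} leaves aside the general fibers $I_n$ and
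$I_n^*$. A physical derivation from modularity is given in \cite{FC}.

Here we deduce the theorem from the formula
\[
2\R=(2g-2)\,|\Delta|+\sum_p\Bigl(\kappa_p\bigl(|\Delta_p|-|\Delta|\bigr)-c_p\Bigr).
\]
The Weierstrass model is singular along a curve of genus $g$, with transversal
root system $\Delta$, which grows to $\Delta_p$ at finitely many points $p$.
The number $1/\kappa_p$ is the weight of the parameter of the curve in the
equation at $p$, and $c_p$ is the codimension of the invariants of the local
monodromy. The proof of this formula does not distinguish between groups. The
Kodaira types enter only when we read off weights and compare the result with
the list of representations. We use Tate's algorithm, standard facts on
rational double points, and two general formulas on hypersurfaces, due to
Parusi\'nski--Pragacz \cite{PP1,PP2} and to L\^e \cite{Le}. No result of
\cite{GM} is used.

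Several of the ideas have earlier sources. Attaching matter to the pair
$\Delta\subset\Delta_p$ is due to Katz and Vafa \cite{KV}. The role of
monodromy is studied in \cite{AKM}, and its relation to the exceptional curves
is used in \cite{CDSV}. The first term of the formula matches the $2g-2$
curves per positive root described by Szendr\H{o}i \cite{Sz}, and the local
term has the shape of Bezrukavnikov's dimension formula \cite{Be}. For
$\Delta=A_1$, Proposition~\ref{prop:degree} is an instance of the known count
of $D_\infty$ points \cite{dJ,KKN}.

Section~\ref{sec:hyp} fixes the hypotheses. In Section~\ref{sec:first} we write
$2\R$ as a global term plus local terms. The local terms are computed in
Section~\ref{sec:local} and the global one in Section~\ref{sec:roots}. The Main
Theorem follows in Section~\ref{sec:main}. The Appendix extracts the leading
terms from Tate's equations.

\section{The model $W$, and the hypotheses}\label{sec:hyp}

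Let $X$ be a smooth complex projective threefold with trivial canonical
bundle, and let $X\to B$ be a flat elliptic fibration with section over a
smooth surface. It factors through a crepant resolution $\varphi\colon X\to W$
of its Weierstrass model, which is an anticanonical hypersurface in a
$\mathbb P^2$-bundle $Y\to B$. The map $\varphi$ is an isomorphism over the
smooth locus. Its fibers $Z_p=\varphi^{-1}(p)$ are connected and have dimension
at most one. Cohomology is taken with rational coefficients.

We make the assumptions of \cite[Section 5]{GM}, together with the exclusions
which follow Theorem 8.2 there.

\smallskip
\noindent\textbf{(H1)} There is a smooth connected curve $\Sigma\subset B$, of
genus $g$, such that $W$ is smooth over $B\setminus\Sigma$.

\smallskip
\noindent\textbf{(H2)} Near each point of $\Sigma=\{s=0\}$, the equation of $W$
is in Tate form \cite{Ta,BIKMSV}. After completing the square, it reads
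\begin{equation}\label{eq:tate}
y^2=x^3+a\,s^ix^2+b\,s^jx+c\,s^l,
\end{equation}
with the exponents of Table~\ref{tab:tate}. The points of type $P_1$ and $P_2$
are the zeros on $\Sigma$ of the functions listed there. Those marked $\dagger$
are assumed not to occur.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|}\hline
Type & $(i,j,l)$ & $\Delta$ & $P_1$ & $P_2$\\ \hline
$I_{2k}$, $k\ge1$ & $(0,k,2k)$ & $A_{2k-1}$ & $a$ & $b^2-4ac$\\
$I_{2k+1}$, $k\ge0$ & $(0,k+1,2k+1)$ & $A_{2k}$ & $a$ & $c\ \dagger$\\
$II$ & $(1,1,1)$ & $\emptyset$ & $c\ \dagger$ & \\
$III$ & $(1,1,2)$ & $A_1$ & $b$ & \\
$IV$ & $(1,2,2)$ & $A_2$ & $c$ & \\
$I_0^*$ & $(1,2,3)$ & $D_4$ & see text & see text\\
$I_{2k-3}^*$, $k\ge2$ & $(1,k+1,2k)$ & $D_{2k+1}$ & $c$
   & $a$ ($\dagger$ if $k\ge3$)\\
$I_{2k-2}^*$, $k\ge2$ & $(1,k+1,2k+1)$ & $D_{2k+2}$ & $b^2-4ac$
   & $a$ ($\dagger$ if $k\ge3$)\\
$IV^*$ & $(2,3,4)$ & $E_6$ & $c$ & \\
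$III^*$ & $(2,3,5)$ & $E_7$ & $b$ & \\
$II^*$ & $(2,4,5)$ & $E_8$ & $c\ \dagger$ & \\ \hline
\end{tabular}
\smallskip
\caption{Tate's equations.}\label{tab:tate}
\end{table}

Away from these points, Tate's algorithm shows that $W$ has a transversal
rational double point of type $\Delta$ along the curve
$C=\{x=y=s=0\}\cong\Sigma$. It also gives the monodromy cover
$\Sigma'\to\Sigma$ of the exceptional curves. We write $d$ for its degree and
$g'$ for its genus, so that $d=1$ and $g'=g$ when there is no monodromy.
\begin{itemize}
\item For $I_n$ $(n\ge3)$, $IV$, $I_n^*$ $(n\ge1)$ and $IV^*$, the cover is
given by the square root of the function defining $P_1$. In the \emph{split}
case that function is a square and $d=1$.
\item For split $I_{2k+1}$, $k\ge1$, equation \eqref{eq:tate} is replaced by
\begin{equation}\label{eq:odd}
y^2+a_1xy+a_3s^ky=x^3+a_2sx^2+a_4s^{k+1}x+a_6s^{2k+1}.
\end{equation}
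Here $P_1$ is defined by $a_1$. With $\beta=a_1^2a_6-a_1a_3a_4+a_2a_3^2$, the
points $P_2$ are defined by $\beta$ if $k\ge2$, and by $a_1\beta-a_3^3$ if
$k=1$.
\item For $I_0^*$, the monodromy permutes the roots of
$\psi=\xi^3+a\xi^2+b\xi+c$. For the group $G_2$ we have $d=3$, and $P_1$ is
defined by the discriminant of $\psi$. For $\Spin(7)$ we have $c|_\Sigma=0$ and
$d=2$, with $P_1$ defined by $a^2-4b$ and $P_2$ by $b$. The split case, where
$a^2-4b$ is a square, gives $\Spin(8)$.
\end{itemize}

\noindent\textbf{(H3)} The coefficients are otherwise general. We use only the
following consequences. The functions defining $P_1$ and $P_2$ have no common
zero. Their zeros are simple, or double when the function is required to be a
square. Finally, the polynomials $f$ of Table~\ref{tab:models} below have
isolated critical points. This last condition says that a general slice through
$P_1$ or $P_2$ has the Kodaira type recorded in \cite[Table A]{GM}.

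\smallskip
We write $r\in\{1,2\}$ for the order of the zero at such a point. For $I_0^*$,
$r$ denotes instead the order of the discriminant of $\psi$. When $d>1$, the
cover is simply branched at the points $P_1$ and unbranched elsewhere.

We need three standard facts on rational double points \cite{AGV,Br,Du}. Let
$\Delta$ have rank $\mu$ and Coxeter number $h$, so that it has
$|\Delta|=\mu h$ roots.
\begin{itemize}
\item[(D1)] The singularity has Milnor number $\mu$. It has a weighted
homogeneous equation of weight $h$, in variables whose weights add up to $h+1$.
Adding terms of higher weight does not change its type.
\item[(D2)] A holomorphic family of germs of constant type $\Delta$ is locally
trivial.
\item[(D3)] The minimal resolution is diffeomorphic to the Milnor fiber, which
has the homotopy type of a bouquet of $\mu$ two-spheres. The link is a rational
homology sphere.
\end{itemize}

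\section{A first formula for $\R$: Milnor fibers}\label{sec:first}

Let $\vir=\int_Wc_3(T_Y-\mathcal O_Y(W))$. This is the Euler characteristic of
$W$ when $W$ is smooth. Its value is well known \cite{SVW}.

\begin{lemma}\label{lem:vir}
$\vir=-60K_B^2$. Hence $2\R=\chi(X)-\vir$.
\end{lemma}

\begin{proof}
Let $L=-K_B$ and let $H$ be the hyperplane class of $Y$. The Chern roots of
$T_Y$ are $H$, $H+2L$, $H+3L$ and those of $T_B$, while $W=3(H+2L)$. The virtual
bundle has $c_1=0$, so Newton's identity gives
\[
3c_3=H^3+(H+3L)^3-26(H+2L)^3 .
\]
On $W$ we have $H^2=-3HL$ and $HL^2=3K_B^2$. The three cubes are therefore
$27K_B^2$, $27K_B^2$ and $9K_B^2$.
\end{proof}

For the types $I_1$ and $II$, the function $c$ has no zero on $\Sigma$. Then $W$
is smooth and $\R=0$. From now on we assume $\Delta\neq\emptyset$, so that $C$
is the singular locus of $W$. Let $M_p$ denote the Milnor fiber of a local
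equation of $W$ at $p\in C$.

\begin{proposition}\label{prop:first}
$\displaystyle 2\R=\mu\,(W\cdot C)+\sum_{p\in C}\bigl(\chi(Z_p)-\chi(M_p)\bigr)$.
\end{proposition}

\begin{proof}
At all but finitely many points of $C$ we have $\chi(Z_p)=\chi(M_p)=1+\mu$.
Additivity of the Euler characteristic gives
\[
\chi(X)-\chi(W)=\mu\,\chi(C)+\sum_p\bigl(\chi(Z_p)-1-\mu\bigr).
\]
For any hypersurface in a smooth projective fourfold whose singular locus is a
smooth connected curve $C$, with generic transversal Milnor number $\mu$, the
formula of Parusi\'nski and Pragacz (\cite{PP1}, \cite[Theorem 0.2]{PP2}) reads
\[
\vir-\chi(W)=\mu\,\bigl(\chi(C)-W\cdot C\bigr)+\sum_p\bigl(\chi(M_p)-1-\mu\bigr).
\]
Subtract the second equation from the first.
\end{proof}

When $|W|$ is free, the quoted formula simply compares $W$ with a nearby member
of a general pencil: each point is replaced by its Milnor fiber, except for the
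base points, of which $W\cdot C$ lie on $C$. The formula holds without any
assumption on $|W|$.

\section{A closer look at the points of $C$}\label{sec:local}

\begin{definition}\label{def:model}
A \emph{weighted model} at $p\in C$ consists of local coordinates
$(z,t)=(z_1,z_2,z_3,t)$ on $Y$ centered at $p$, with $C=\{z=0\}$, positive
rational weights $w_i$ for $z_i$ and $1/\kappa_p$ for $t$, and a local equation
of $W$ of the form
\[
F(z,t)=f(z)+t^rm(z)+(\text{terms of weight}>h_p),
\]
such that:
\begin{itemize}
\item[(i)] $f$ defines a rational double point of some type $\Delta_p$, with
rank $\mu_p$ and Coxeter number $h_p$;
\item[(ii)] $f$ and $t^rm$ have weight $h_p$, and $w_1+w_2+w_3=h_p+1$;
\item[(iii)] the surface $S=\{f+m=0\}\subset\C^3$ is singular only at the
origin, where it has type $\Delta$.
\end{itemize}
The map $\iota\colon z_i\mapsto\exp(2\pi\sqrt{-1}\,\kappa_pw_i)z_i$ preserves
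$S$ and lifts to its minimal resolution $\widetilde S$. We put
\[
c_p=\mu_p-\dim H^2(\widetilde S)^\iota .
\]
\end{definition}

We call $p$ \emph{ordinary} if a transversal slice at $p$ has type $\Delta$. By
(D2), $W$ is a product near an ordinary point. It has a weighted model there
with $F=f$, $m=0$, integral weights, $\kappa_p=1$, $\Delta_p=\Delta$ and
$c_p=0$.

\begin{proposition}\label{prop:models}
Every point of $C$ is ordinary, except for those in Table~\ref{tab:models},
which have the weighted models shown there.
\end{proposition}

This is a matter of picking out the terms of lowest weight in \eqref{eq:tate}
and \eqref{eq:odd}. The proof is in the Appendix.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|r|l|l|l|c|c|c|}\hline
 & Point & $\Delta\subset\Delta_p$ & $f$ & $m$ & weights of $x,y,s$
 & $\kappa_p$\\ \hline
1 & $I_n$, $P_2$ & $A_{n-1}\subset A_n$ & $xy-s^{n+1}$ & $s^n$
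  & $1,\ n,\ 1$ & $1$\\
2 & split $I_{2k+1}$, $k\ge2$, $P_1$ & $A_{2k}\subset D_{2k+1}$
  & $y^2+s^ky-sx^2$ & $xy$ & $2k-1,\ 2k,\ 2$ & $1$\\
3 & $I_{2k}$, $k\ge2$, $P_1$ & $A_{2k-1}\subset D_{2k}$
  & $y^2-sx^2-s^kx$ & $x^2$ & $2k-2,\ 2k-1,\ 2$ & $r/2$\\
4 & nonsplit $I_{2k+1}$ or $IV$, $P_1$ & $A_{2k}\subset D_{2k+2}$
  & $y^2-sx^2-s^{2k+1}$ & $x^2$ & $2k,\ 2k+1,\ 2$ & $r/2$\\
5 & $III$, $P_1$ & $A_1\subset A_2$ & $y^2-x^3-s^2$ & $sx$
  & $1,\ 3/2,\ 3/2$ & $2$\\
6 & $I^*_{N-4}$, $P_1$; \ $I_0^*$, $P_2$ & $D_N\subset D_{N+1}$
  & $y^2-sx^2-s^N$ & $s^{N-1}$ & $N-1,\ N,\ 2$ & $r/2$\\
7 & $I_1^*$, $P_2$ & $D_5\subset E_6$ & $y^2-x^3-s^4$ & $sx^2$
  & $4,\ 6,\ 3$ & $1$\\
8 & $I_2^*$, $P_2$ & $D_6\subset E_7$ & $y^2-x^3-s^3x$ & $sx^2$
  & $6,\ 9,\ 4$ & $1/2$\\
9 & $IV^*$, $P_1$ & $E_6\subset E_7$ & $y^2-x^3-s^3x$ & $s^4$
  & $6,\ 9,\ 4$ & $r/2$\\
10 & $III^*$, $P_1$ & $E_7\subset E_8$ & $y^2-x^3-s^5$ & $s^3x$
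  & $10,\ 15,\ 6$ & $1/2$\\ \hline
\end{tabular}
\smallskip
\caption{The weighted models, with constant coefficients suppressed. In rows 3
and 4, $f$ may contain other monomials in $x,s$ of the same weight. For type
$IV$, take $k=1$ and interchange $x$ and $s$.}\label{tab:models}
\end{table}

Fix a weighted model. Write $\kappa=\kappa_p$, $F_t=F(\cdot,t)$ and
$\lambda^wz=(\lambda^{w_i}z_i)$. By the definition of the weights,
\begin{equation}\label{eq:rescale}
t^{-\kappa h_p}F_t(t^{\kappa w}z)\longrightarrow f(z)+m(z)
\qquad\text{as }t\to0,
\end{equation}
uniformly on compact sets.

\begin{lemma}\label{lem:milnor}
$\chi(M_p)=1+\mu_p-\kappa_ph_p(\mu_p-\mu)$.
\end{lemma}

\begin{proof}
We count critical points with multiplicity. Since $m$ has lower weight than
$f$, the polynomial $f+m$ has $\mu_p$ critical points. The origin accounts for
$\mu$ of them, and by (iii) the others have nonzero critical values. By
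\eqref{eq:rescale}, for small $t\ne0$ the function $F_t$ has $\mu_p-\mu$
critical points with critical values of exact order $|t|^{\kappa h_p}$. Apart
from $z=0$ it has no other critical point nearby, because $F_0$ has Milnor
number $\mu_p$. In particular the surface $W_t=\{F_t=0\}$ is singular only at
$z=0$.

As $t$ varies, these $\mu_p-\mu$ points sweep out the polar curve $\Gamma$. The
intersection number $(\Gamma\cdot W)_p$ is the order in $t$ of the product of
their critical values, which is $\kappa h_p(\mu_p-\mu)$. As $F_0$ has an
isolated critical point, L\^e's theorem (\cite{Le}, \cite[Theorem 3.1]{LM})
applies: up to homotopy, $M_p$ is obtained from the Milnor fiber of $F_0$ by
attaching $(\Gamma\cdot W)_p$ cells of dimension three.
\end{proof}

The next lemma is a case of the local invariant cycle theorem. It takes the
place of all explicit resolutions.

\begin{lemma}\label{lem:fiber}
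$\chi(Z_p)=1+\mu_p-c_p$.
\end{lemma}

\begin{proof}
Let $U\subset X$ be the preimage of the part of $W$ where $z$ lies in a small
ball and $t$ in a much smaller disc. Then $H^*(U)=H^*(Z_p)$. For $t\ne0$ the
fiber $U_t$ is smooth with trivial canonical bundle, so it is the minimal
resolution of $W_t$. By (D3) it is diffeomorphic to the Milnor fiber of $F_0$.
Thus $b_1(U_t)=0$ and $b_2(U_t)=\mu_p$. Put $U^*=U\setminus U_0$. The Wang
sequence shows that $H^1(U^*)$ is spanned by the class of $dt/t$, and that
$H^2(U^*)$ is the space of monodromy invariants in $H^2(U_t)$.

Since $Z_p$ has real codimension at least four in the manifold $U$, removing it
does not change $H^1$ or $H^2$. In $U\setminus Z_p$ the divisor $t=0$ is the
smooth surface $W_0\setminus\{p\}$, which is connected and has $b_1=0$. Its
Gysin sequence is therefore
\[
0\to H^1(Z_p)\to H^1(U^*)\xrightarrow{\ \mathrm{res}\ }\mathbb Q
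\to H^2(Z_p)\to H^2(U^*)\to0 .
\]
The residue of $dt/t$ is nonzero. Hence $H^1(Z_p)=0$, and $H^2(Z_p)$ is the
space of monodromy invariants.

It remains to identify the monodromy with $\iota$. Consider the equations
\[
\lambda^{-h_p}F(\lambda^wz,\lambda^{1/\kappa}t)=0,\qquad \|z\|\le1,
\]
with $\lambda$ replaced by a power of itself to clear denominators. For
$\lambda\ne0$ this is $W$ in rescaled coordinates, and for $\lambda=0$ it is
$f+t^rm=0$. For all small $\lambda$ and small $t\neq0$ the corresponding surface
is transverse to the unit sphere, being close to $f=0$. It has exactly one
singular point, of type $\Delta$, by (iii) and the previous proof. By (D2) the
minimal resolutions of these surfaces form a fiber bundle, so we may compute the
monodromy at $\lambda=0$. There the rotation of $t$ through an angle
$\vartheta$ lifts to the rotation of each $z_i$ through $\kappa w_i\vartheta$.
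The monodromy is thus $\iota$, acting on $\widetilde S$.
\end{proof}

\begin{lemma}\label{lem:c}
In Table~\ref{tab:models}, $c_p=0$ if $\kappa_p$ is an integer. If
$\kappa_p=\frac12$, then $\mu_p-c_p$ is the number of orbits of the monodromy
around $p$ on the nodes of the Dynkin diagram of $\Delta$.
\end{lemma}

\begin{proof}
If $\kappa_p$ is an integer, then so is each $\kappa_pw_i$, and $\iota=1$. Let
$\kappa_p=\frac12$. The space $H^2(\widetilde S)$ is the direct sum of $H^2(S)$
and the span of the exceptional curves, which $\iota$ permutes as the monodromy
does. It is therefore enough to show that $S/\iota$ is contractible. Now $\iota$
changes the sign of the one variable of odd weight. If this variable is $y$,
then $S/\iota=\C^2$. Otherwise we are in row 6 with $N$ even, and the variable
is $x$. Then $S/\iota$ is the cone $y^2=sv$, where $v=x^2+s^{N-1}+s^{N-2}$ up to
coefficients.
\end{proof}

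\section{Reassembling $\R$: Coxeter numbers and roots}\label{sec:roots}

To compute $W\cdot C$ we use an invariant of rational double points which, for
$A_1$, is the Hessian determinant.

\begin{lemma}\label{lem:theta}
There are an integer $\nu>0$ and a nowhere zero function $\theta$ on the germs
$\Phi\colon(\C^3,0)\to(\C,0)$ of type $\Delta$, depending holomorphically on a
finite jet of $\Phi$, such that
\[
\theta(u\cdot\Phi\circ\sigma)
=\bigl(u(0)^{h+1}\det\sigma'(0)^{h}\bigr)^\nu\,\theta(\Phi)
\]
for every unit $u$ and every change of coordinates $\sigma$.
\end{lemma}

\begin{proof}
Let $\Phi_0$ be an equation as in (D1), with Euler vector field $E$. Thus
$E\Phi_0=h\Phi_0$ and $\operatorname{div}E=h+1$. Choose $q$ with
$\mathfrak m^{q+1}\subset\mathfrak m^2J$, where $\mathfrak m$ is the maximal
ideal and $J$ is the Jacobian ideal of $\Phi_0$. The $q$-jets of the pairs
$(u,\sigma)$ form an algebraic group, and the $q$-jets of the germs of type
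$\Delta$ form the orbit of $\Phi_0$. So it suffices to show that a power of the
character $u(0)^{h+1}\det\sigma'(0)^h$ is trivial on the stabilizer of $\Phi_0$.
The stabilizer has finitely many components, so we may check this on its Lie
algebra.

An element of that Lie algebra is a function $v$ and a vector field $\eta$ with
$v\Phi_0+\eta\Phi_0\in\mathfrak m^{q+1}$. After changing $\eta$ by terms of
order at least two, we may assume $v\Phi_0+\eta\Phi_0=0$. Then $h\eta+vE$
annihilates $\Phi_0$. The partial derivatives of $\Phi_0$ form a regular
sequence, so $h\eta+vE$ is a combination, with holomorphic coefficients, of the
fields $(\partial_i\Phi_0)\partial_j-(\partial_j\Phi_0)\partial_i$. The
divergence of such a combination lies in $J$ and so vanishes at $0$. This gives
$h\operatorname{div}\eta(0)+(h+1)v(0)=0$, as required.
\end{proof}

\begin{proposition}\label{prop:degree}
$\displaystyle W\cdot C=(2g-2)h+\sum_p\kappa_p(h_p-h)$.
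\end{proposition}

\begin{proof}
At each ordinary point, apply $\theta$ to the restriction of a local equation of
$W$ to a transversal slice. Since $W$ is locally a product, any two slices are
identified by the projection along $C$, which is the identity on the normal
space. So by Lemma~\ref{lem:theta} these values define a nowhere zero section of
\[
\bigl(\mathcal O_C(W)^{h+1}\otimes(\det N_{C/Y})^{-h}\bigr)^{\nu}
\]
over the set of ordinary points. As $W$ is anticanonical,
$\deg N_{C/Y}=W\cdot C+2g-2$. The bundle therefore has degree
$\nu\bigl(W\cdot C-(2g-2)h\bigr)$.

At any other point, apply $\theta$ to \eqref{eq:rescale}. The rescaling has
$u=t^{-\kappa h_p}$ and $\det\sigma'=t^{\kappa(h_p+1)}$, and
$h(h_p+1)-h_p(h+1)=h-h_p$. Hence
\[
t^{-\nu\kappa(h_p-h)}\,\theta(F_t)\longrightarrow\theta(f+m)\neq0 .
\]
So the section extends across $p$ with order $\nu\kappa_p(h_p-h)$. The sum of
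these orders is the degree.
\end{proof}

\begin{theorem}\label{th:roots}
We have
\[
\R=(g-1)|\Delta|+\sum_p\varepsilon_p,\qquad\text{where}\quad
\varepsilon_p=\tfrac12\Bigl(\kappa_p\bigl(|\Delta_p|-|\Delta|\bigr)-c_p\Bigr).
\]
\end{theorem}

\begin{proof}
Insert Lemmas~\ref{lem:milnor} and \ref{lem:fiber} and
Proposition~\ref{prop:degree} into Proposition~\ref{prop:first}:
\[
2\R=(2g-2)\mu h+\sum_p\bigl(\kappa_p\mu(h_p-h)+\kappa_ph_p(\mu_p-\mu)-c_p\bigr).
\]
Now use $\mu h=|\Delta|$ and $\mu_ph_p=|\Delta_p|$.
\end{proof}

\begin{remark}
The curve $C$ does not meet the hyperplane at infinity, so
$W\cdot C=-6K_B\cdot\Sigma$. For $\SU(n)$, $n\ge4$, with $B_j$ points of type
$P_j$, Proposition~\ref{prop:degree} thus reads
$-6K_B\cdot\Sigma=2n(g-1)+(n-2)B_1+B_2$. This is the mixed anomaly relation of
\cite[Section 9]{GM}.
\end{remark}

\section{From roots to representations: the Main Theorem}\label{sec:main}

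The \emph{charged dimension} $\dim(\rho)_{ch}$ of a representation is the number
of its nonzero weights, counted with multiplicity. For the quaternionic
representations which carry a factor $\frac12$ in Table~\ref{tab:reps}, we put
$\dim(\frac12\rho)_{ch}=\frac12\dim(\rho)_{ch}$. This factor is the coefficient
$\delta_P$ of \cite{GM}.

\begin{theorem}[{Grassi--Morrison \cite[Theorem 8.2]{GM}}]\label{th:main}
Assume \textup{(H1)--(H3)}. Let $G$, $\rho_0$, $\rho_1$, $\rho_2$ be as in
Table~\ref{tab:reps}, and let $B_j$ be the number of points of type $P_j$. Then
\[
\R=(g-1)\dim(\adj)_{ch}+(g'-g)\dim(\rho_0)_{ch}
+B_1\dim(\rho_1)_{ch}+B_2\dim(\rho_2)_{ch}.
\]
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|c|}\hline
Type & $G$ & $\rho_0$ & $\rho_1$ & $\rho_2$\\ \hline
$I_1$, $II$ & $\{e\}$ & & & \\
$I_n$, $n=2,3$ & $\SU(n)$ & & & $\fund\ [n]$\\
$I_n$, $n\ge4$ & $\SU(n)$ & & $\Lambda^2\ [n(n-1)/2]$ & $\fund\ [n]$\\
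$I_{2k}$, $k\ge2$ & $\USp(k)$ & $\Lambda^2_0\ [2k^2-2k]$ & & $\fund\ [2k]$\\
$I_{2k+1}$, $k\ge1$ & $\USp(k)$ & $\Lambda^2+2\fund\ [2k^2+2k]$
  & $\frac12\fund\ [k]$ & \\
$III$ & $\SU(2)$ & & $2\fund\ [4]$ & \\
$IV$ & $\USp(1)$ & $\Lambda^2+2\fund\ [4]$ & $\frac12\fund\ [1]$ & \\
$IV$ & $\SU(3)$ & & $3\fund\ [9]$ & \\
$I_0^*$ & $G_2$ & $\mathbf 7\ [6]$ & & \\
$I^*_{N-4}$, $N\ge4$ & $\Spin(2N-1)$ & $\vect\ [2N-2]$ & & $\tau_N$\\
$I^*_{N-4}$, $N\ge4$ & $\Spin(2N)$ & & $\vect\ [2N]$ & $\tau_N$\\
$IV^*$ & $F_4$ & $\mathbf{26}\ [24]$ & & \\
$IV^*$ & $E_6$ & & $\mathbf{27}\ [27]$ & \\
$III^*$ & $E_7$ & & $\frac12\mathbf{56}\ [28]$ & \\
$II^*$ & $E_8$ & & & \\ \hline
\end{tabular}
\smallskip
\caption{The groups (up to isogeny) and the representations, with charged
dimensions in brackets. A blank entry contributes zero, and $\Lambda_0^2$ is the
traceless part of $\Lambda^2$. Writing $\spin$ for the spin or a half-spin
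representation, $\tau_4=\spin\ [8]$, $\tau_5=\spin\ [16]$ and
$\tau_6=\frac12\spin\ [16]$. For $N\ge7$ there are no points
$P_2$.}\label{tab:reps}
\end{table}

\begin{remark}
In \cite[Theorem 8.2]{GM} the last two terms appear as a sum over the points
whose fiber is of Kodaira type, which there means the points other than branch
points. The table in that theorem also assigns $\frac12\fund$ to the branch
points for $I_{2k+1}$ and $IV$. These terms are needed, and the proof in
\cite{GM} counts them (see formula (8.1) there). At every other branch point
$\rho_1$ is trivial. The statement above is thus the one proved in \cite{GM}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The trivial group was dealt with after Lemma~\ref{lem:vir}. For the other groups
we compare the right hand side with Theorem~\ref{th:roots}.

\smallskip
\emph{Step I: the genus terms.} We have
\[
|\Delta|=\dim(\adj)_{ch}+(d-1)\dim(\rho_0)_{ch}.
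\]
This is clear if $d=1$. For $d>1$ it consists of the identities
\[
2k(2k\pm1)=2k^2+(2k^2\pm2k),\qquad 2N(N-1)=2(N-1)^2+(2N-2),
\]
together with $24=12+2\cdot6$ for $G_2$ and $72=48+24$ for $F_4$. When $d>1$,
Hurwitz's formula gives $g'-g=(d-1)(g-1)+\frac12B_1$. The first two terms of the
theorem therefore add up to $(g-1)|\Delta|$, plus $\frac12\dim(\rho_0)_{ch}$ for
each branch point. It remains to show that, for $p$ of type $P_j$,
\begin{equation}\label{eq:local}
\varepsilon_p=
\begin{cases}
\dim(\rho_j)_{ch}+\frac12\dim(\rho_0)_{ch}&\text{if $p$ is a branch point,}\\
\dim(\rho_j)_{ch}&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Step II: the unbranched points.} The points $P_1$ for $I_2$ and for split
$I_3$ are ordinary, and both sides of \eqref{eq:local} vanish. In
Table~\ref{tab:models}, the unbranched points are those of rows 1, 2, 5, 7, 8
and 10, and those of rows 3, 4, 6 and 9 with $r=2$. (Row 4 with $r=2$ is split
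$IV$, so $k=1$.) Lemma~\ref{lem:c} gives $c_p=1$ in rows 8 and 10, and $c_p=0$
in the others. Hence:
\[
\small
\begin{array}{c|ccccccccc}
\text{row}&1&2,3\ (\text{type }I_n)&4&5&6&7&8&9&10\\ \hline
|\Delta_p|-|\Delta|&2n&n(n-1)&18&4&4N&32&66&54&114\\
\kappa_p&1&1&1&2&1&1&1/2&1&1/2\\
\varepsilon_p&n&n(n-1)/2&9&4&2N&16&16&27&28
\end{array}
\]
These are the numbers in brackets in Table~\ref{tab:reps}.

\smallskip
\emph{Step III: the branch points.} These are rows 3, 4, 6 and 9 with $r=1$, so
$\kappa_p=\frac12$. The monodromy is a nontrivial involution of the Dynkin
diagram, with $k$, $k$, $N-1$ and $4$ orbits respectively. By
Lemma~\ref{lem:c}:
\[
\small
\begin{array}{c|cccc}
\text{row}&3&4&6&9\\ \hline
|\Delta_p|-|\Delta|&2k(2k-1)&(2k+1)(2k+4)&4N&54\\
c_p&k&k+2&2&3\\
\varepsilon_p&k^2-k&(k^2+k)+k&N-1&12
\end{array}
\]
In each column $\varepsilon_p=\frac12\dim(\rho_0)_{ch}+\dim(\rho_1)_{ch}$. This
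proves \eqref{eq:local} and the theorem.
\end{proof}

\section*{Appendix: Reading Table B from Tate's equations}

We prove Proposition~\ref{prop:models}. Points not of type $P_1$ or $P_2$ are
ordinary by Tate's algorithm. At a point $P_1$ for $I_2$, the quadratic part of
\eqref{eq:tate} is still nondegenerate. At a point $P_1$ for split $I_3$ we have
$a_3\ne0$, and the slice $y(y+a_3s)=x^3+\cdots$ still has type $A_2$. So these
points are ordinary too. All the remaining ones appear in
Table~\ref{tab:models}.

\subsection*{The leading terms}
Let $(s,t)$ be local coordinates on $B$, with $t$ general. A function whose
restriction to $\Sigma$ vanishes to order $r$ has the form
\[
\alpha t^r+\gamma s\pmod{(t^{r+1},\,st,\,s^2)},\qquad\alpha\ne0 .
\]
We expand the vanishing coefficient in this way. In every row its term
$\alpha t^r$ produces $t^rm$, and this fixes the weight $1/\kappa_p$ of $t$.

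\emph{Row 1.} The fiber is nodal. By the Morse lemma with parameters $(s,t)$,
the equation becomes $xy=e\,s^n$, where $e|_\Sigma$ is a unit times the function
defining $P_2$. Expand $e$.

\emph{Row 2.} Expand $a_1$ in \eqref{eq:odd}. The monomials $sxy$, $x^3$,
$s^{k+1}x$ and $s^{2k+1}$ have weight greater than $4k$.

\emph{Rows 3 and 4.} Expand $a$ in \eqref{eq:tate}; the term $\gamma s$ produces
$sx^2$. In row 3, $s^{2k}$ has higher weight, and so does $x^3$ unless $k=2$. In
row 4, $s^{k+1}x$ has weight $h_p$, and $x^3$ has higher weight unless $k=1$.
For type $IV$, expand $c$ and interchange $x$ and $s$. The coefficient of $s^kx$
in row 3 is nonzero because $p$ is not of type $P_2$. The coefficient of
$s^{2k+1}$ in row 4 is nonzero for the same reason, or because it comes from
$x^3$.

\emph{Rows 5, 7, 8, 9, 10.} Expand $b$, $a$, $a$, $c$, $b$ respectively. The
term produced by $\gamma s$ has higher weight. So does the one monomial of
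\eqref{eq:tate} which appears in neither $f$ nor $m$, namely $sx^2$, $s^3x$,
$s^5$, $s^2x^2$, $s^2x^2$ respectively.

\emph{Row 6.} Let $N\ge5$, so that $N$ is $2k+1$ or $2k+2$ with $k\ge2$, and $a$
is a unit. Replacing $x$ by $x-bs^k/2a$ gives
\[
y^2=asx^2+e\,s^{N-1}+(x-bs^k/2a)^3,
\]
where $e|_\Sigma$ vanishes to order $r$. Expand $e$. The cube has weight greater
than $2N$, apart from a multiple of $s^N$ when $N=6$. If $N=4$, then $\psi$ has
a double root at $p$. It has no triple root, since that would give a multiple
zero of the discriminant (for $G_2$) or a common zero of $a^2-4b$ and $b$. After
a shift of $x$ by a multiple of $s$, the equation is
\[
y^2=(x+us)(x^2-e\,s^2)\pmod{(s^2x^2,\,s^3x,\,s^4)},
\]
where $u(t)$ is a unit and $e(t)$ has order $r$. The terms of lowest weight are
$y^2$, $sx^2$, $s^4$ and $t^rs^3$.

\subsection*{The conditions of Definition~\ref{def:model}}
By (H3), $f$ has an isolated critical point. It is then the usual equation of
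type $\Delta_p$, with the weights of (D1), and outside rows 3 and 4 all its
coefficients must be nonzero. This gives (i) and (ii).

The type of $f+m$ at the origin is visible from the table. In row 1 it is that
of $xy-s^n$. In row 2, taking the cofactor $v=y+x+s^k$ of $y$ as a coordinate in
place of $x$ gives $yv-s^{2k+1}$ plus terms of higher weight. In rows 3--10 the
principal part is $y^2$ minus, respectively,
\begin{gather*}
x^2+s^kx,\qquad x^2+s^{2k+1},\qquad s^2+sx,\qquad sx^2+s^{N-1},\\
sx^2+s^4,\qquad sx^2+s^3x,\qquad x^3+s^4,\qquad x^3+s^3x .
\end{gather*}
In each case the type is $\Delta$.

Finally, let $z$ be a singular point of $S$. Since $f$ and $m$ have different
weights, Euler's relation gives $f(z)=m(z)=0$. It suffices to show that
$dm(z)=0$, for then $df(z)=0$ and so $z=0$. This is clear when $m$ is a power of
one variable. In rows 5, 7, 8 and 10 we have $y=0$ at $z$. If $dm(z)\ne0$, then
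$z$ is a nonzero point of the $x$-axis (rows 5, 7, 8) or of the $s$-axis (rows 5,
10), and $f$ does not vanish there. In row 2, the partial derivatives of $f+m$
in $x$ and $s$ show that $x=0$ if and only if $y=0$. Since $xy=0$, both vanish,
and $dm(z)=0$. This proves (iii). \qed

\end{document}
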